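# Optimal Ising Polyhedra for Magnetic Cooling: Sharp Bounds on the Isothermal Entropy Change

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest low-temperature isothermal entropy change among all spin-1/2 Ising polyhedra with a uniform coordination number, of any size and symmetry. For antiferromagnetic bonds the maximum is $\frac{R}{12}\ln 450\approx4.23\ \mathrm{J\,K^{-1}mol^{-1}}$, and only the cuboctahedron attains it. If each bond may have either sign, the maximum is $\frac R6\ln24\approx4.40\ \mathrm{J\,K^{-1}mol^{-1}}$, attained only by an octahedron with four alternate faces frustrated. The same clusters maximize the strong-field threshold temperature of adiabatic demagnetization. One realization of the optimal octahedron releases its whole residual entropy in any nonzero field and never shows an inverse magnetocaloric effect.

## Introduction

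A magnetic refrigerant is judged by the entropy $-\Delta S_{iso}$ that a field removes at fixed temperature and by the temperature change $\Delta T_{ad}$ at fixed entropy. Karľová, Strečka and Madaras [1,2] calculated both quantities for the antiferromagnetic Ising octahedron and dodecahedron. They found low-temperature entropy changes of $4.01$ and $2.30\ \mathrm{J\,K^{-1}mol^{-1}}$, and a threshold temperature below which demagnetization of the model ends at absolute zero.

Related studies cover the cuboctahedron [3], cupolae [4], and clusters of triangles [5] or tetrahedra [6]. Platonic solids with mixed bonds have been examined as spin glasses (see the references in [2]), and ferromagnetic couplings were recently found favourable in centred molecules [7]. Each of these works treats a finite list of shapes. Extremal theorems over infinite families are known for partition functions [8], whose low-temperature behaviour is governed by the ground-state energy rather than its degeneracy. They are also known for perfect matchings of cubic graphs [9], which count the ground states of triangulations.

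Here we find the optimum over all convex polyhedra whose vertices have the same number of neighbours. This class contains the Platonic and Archimedean solids, all prisms and antiprisms, and all fullerenes. The degeneracies of the two optimal clusters are elementary counts, and the Ising cuboctahedron was already proposed as a refrigerant in [3]. The new result is that no other member of this infinite class can match them.

## Model and Method

The graph of a convex polyhedron is simple, planar and 3-connected. We assume that each of its $N$ vertices has $z$ neighbours, so that $z=3$, $4$ or $5$. The Hamiltonian is

$$
\mathcal H=J\sum_{\langle i,j\rangle}\varepsilon_{ij}\sigma_i\sigma_j-h\sum_i\sigma_i, \tag{1}
$$

with $\sigma_i=\pm1$, $J>0$ and $\varepsilon_{ij}=\pm1$. The antiferromagnet of [1] has all $\varepsilon_{ij}=1$.

Let $W$ be the number of zero-field ground states, $S$ the entropy per mole of spins, and $\Delta S_{iso}=S(T,h)-S(T,0)$. Then

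$$
\lim_{T\to0}(-\Delta S_{iso})\le \frac RN\ln W . \tag{2}
$$

Equality holds for $h>zJ$, where the polarized state is the only ground state. For such fields the threshold temperature solves $S(T_{th},h)=\frac RN\ln W$, and demagnetization from it gives $\Delta T_{ad}=T_{th}$. The exchange term becomes negligible as $h\to\infty$ at fixed $h/k_BT$. Hence

$$
\lim_{h\to\infty}\frac{k_BT_{th}}h=\frac1\xi,\qquad \ln(2\cosh\xi)-\xi\tanh\xi=\frac{\ln W}N . \tag{3}
$$

Both figures of merit increase strictly with $W^{1/N}$, so it suffices to maximize this number.

We use Finner's form of Hölder's inequality [10]. If each of several independent variables enters at most $k$ of the functions $g_a$, then

$$
\Big\langle\prod_a|g_a|\Big\rangle\le\prod_a\langle|g_a|^k\rangle^{1/k}. \tag{4}
$$

The rest of this section prepares the difficult case $z=4$.

*Decomposition into cycles.* A bond is *violated* if $\varepsilon_{ij}\sigma_i\sigma_j=1$. A cycle is *frustrated* if it has an odd number of antiferromagnetic bonds. Let $F$ be the set of frustrated faces. The possible sets of violated bonds are exactly the $F$-joins of the dual graph, that is, the edge sets whose odd-degree vertices form $F$ [11].

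Seymour's theorem [12] states that, in a connected bipartite graph, the least size of an $F$-join equals the largest number of edge-disjoint cuts with an odd number of vertices of $F$ on each side. The dual graph is bipartite for $z=4$, and the bonds dual to such a cut contain a frustrated cycle. Thus there are as many bond-disjoint frustrated cycles as there are violated bonds in a ground state.

The remaining bonds form a graph with even degrees, which we also split into cycles. They are satisfied in every ground state, so these cycles are unfrustrated. Every spin now lies on exactly two cycles, and

$$
W=\sum_\sigma\prod_C f_C(\sigma). \tag{5}
$$

Here $f_C$ is the indicator that $C$ has exactly one violated bond if it is frustrated, and none otherwise.

We call the frustrated 3-cycles of this decomposition *triangles* and its other cycles *rings*. Let $\Gamma$ have a node for each triangle and an edge for each spin shared by two triangles. This graph is simple and has degrees at most three. An *angle* is a two-edge path $u$–$v$–$w$. We need four geometric facts.

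**(G1)** *Every triangle is a face.* Six further bonds leave it. The number leaving to either side is even, since all degrees are even, and it is not two, by 3-connectivity. One side is therefore empty.

**(G2)** *An angle lies on at most one chordless cycle of $\Gamma$ of length at most five.* Draw such a cycle as a closed curve through its triangles and their shared spins. The third spins of these triangles are distinct, and one side of the curve contains at most two of them.

Suppose that it contains one or two. Such a spin has two further neighbours, neither of which is on the curve. Removing these one or two spins then disconnects the polyhedron, which is impossible. Hence that side contains no third spin, and the bonds joining consecutive shared spins bound a face. The angle determines this face, and therefore the cycle.

**(G3)** *The 3-cycles of $\Gamma$ are node-disjoint, unless the polyhedron is the octahedron.* Two intersecting 3-cycles share an edge. Apart from their five shared spins, their four triangles have two remaining corners. These either coincide, giving the octahedron, or disconnect the polyhedron as above.

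**(G4)** *If there are no rings, $\Gamma$ is a three-valent polyhedron whose line graph is the original graph.* Indeed, $\Gamma$ is cubic and planar. An edge cut of size at most two would be a separating set of spins, and a 3-edge-connected cubic graph is 3-connected. In this case $\Gamma$ has $n=2N/3$ nodes and $b=n/2+2$ faces.

*Loop sums.* For a triangle,

$$
f_C=\tfrac34\Big(1-\tfrac13\sum_{ij\in C}\varepsilon_{ij}\sigma_i\sigma_j\Big). \tag{6}
$$

We expand the product in (5), as in Nagle's series for ice [13]. Without rings this gives

$$
W=(9/2)^{n/2}\Lambda(\Gamma). \tag{7}
$$

The *loop sum* $\Lambda$ runs over families of node-disjoint cycles, including the empty family. Each visited node contributes $-\varepsilon_{ij}/3$, where $i,j$ are the spins through which the cycle enters and leaves it.

*Norms.* For a function $g$ of $m$ spins carrying weights $r_i\ge0$, define

$$
\hat g(U)=2^{-m/2}\sum_\sigma g(\sigma)\prod_{i\in U}\sigma_i,\qquad
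\|g\|^2=\sum_U\hat g(U)^2\prod_{i\in U}r_i .
$$

Suppose that $W\le\sum_\sigma\prod_a g_a$, that each spin enters exactly two factors, and that its two weights are reciprocal. Parseval's identity for each spin, followed by (4) with $k=2$, gives

$$
W^2\le\prod_a\|g_a\|^2. \tag{8}
$$

We may *drop* a triangle by replacing $f_C$ with the constant $1$, whose squared norm is $8$. Only its coefficient $U=\emptyset$ is nonzero, so its spins may be given weight zero in the other factors.

A *block* $K$ is a connected induced subgraph of $\Gamma$. Its *legs* are the spins lying in just one of its triangles. Let $g_K$ be the product of its $n$ factors (6), summed over all spins except the legs. The same expansion gives

$$
\|g_K\|^2=(9/2)^n\Phi_K . \tag{9}
$$

Here $\Phi_K$ is the loop sum of the *double* of $K$, which consists of two copies of $K$ joined at each leg $i$ by a *rung* of weight $r_i$.

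*Deletion of nodes.* We estimate loop sums by self-avoiding paths, in the spirit of Fisher [14]. In a simple graph of degree at most three, let $\Lambda^+$ be the loop sum with all node factors $+1/3$, possibly restricted to a prescribed set of cycles. Deleting a node $v$ divides $\Lambda^+$ by at most $1+\sum_{C\ni v}3^{-|C|}$.

In a connected graph that is not cubic, we can always delete a node of degree at most two. Whenever this node lies on a cycle, the cycle rank falls by one. In a connected cubic graph, we first delete a non-separating node, which involves three angles and lowers the rank by two. Therefore

$$
\Lambda^+\le\prod(1+\theta), \tag{10}
$$

where $\theta$ is the total weight of the cycles through an angle when its middle node is deleted. There are $n/2+2$ factors for a cubic graph on $n$ nodes. Otherwise their number is the cycle rank.

Finally, consider paths between two distinct nodes, with at most two choices for the first step. Their weights satisfy

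$$
\sum_{\text{length}\ \ge d}3^{-\text{length}}\le\tfrac12\left(\tfrac23\right)^{d-1}. \tag{11}
$$

For $d=1$ this follows by induction on the size of the graph, since $\max(\frac13+\frac13\cdot\frac12,\ \frac23\cdot\frac12)=\frac12$. For larger $d$, sum over the at most $2^{d-1}$ choices of the first $d-1$ steps. In particular, $\theta\le\frac19\cdot\frac12=\frac1{18}$ for every angle.

## Results and discussion

**Theorem.** *Consider a convex polyhedron with $N$ spins and a uniform coordination number.*

**(a)** *If all bonds are antiferromagnetic, then $W\le450^{N/12}$. Equality holds exactly for the cuboctahedron.*

**(b)** *For arbitrary signs $\varepsilon_{ij}$, we have $W\le24^{N/6}$. Equality holds exactly for an octahedron with precisely four frustrated faces, no two of which share a bond.*

In the proof we put $c=450^{1/12}\approx1.6638$ in case (a), $c=24^{1/6}\approx1.6984$ in case (b), and $B=2c^3/9$. Then

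$$
\text{(a)}\ \ B^4=\tfrac{800}{729},\quad 243\ln B>5.6;\qquad\qquad
\text{(b)}\ \ B^2=\tfrac{32}{27}.
$$

*Odd coordination.* In a ground state, fewer than half of the bonds at each spin are violated, so the spin is determined by its neighbours. An independent set $I$ therefore gives $W\le2^{N-|I|}$.

For $z=3$, Brooks' theorem [15] gives a 3-colouring, except for the tetrahedron. Hence $W\le2^{2N/3}<c^N$. The tetrahedron has $W=6<c^4$ in case (a) and $W\le8<c^4$ in case (b).

For $z=5$, the four-colour theorem [15] gives $|I|\ge N/4$. A spin outside $I$ with $j$ neighbours outside $I$ violates at most two of these $j$ bonds. For random spins this has probability $\frac78,\frac{11}{16},\frac12$ when $j=3,4,5$, and so at most $(7/8)^{j-2}$ for every $j$. Each spin enters at most six such conditions, and $\sum(j-2)=3N-8|I|$. By (4),

$$
W\le2^{N-|I|}(7/8)^{(3N-8|I|)/6}\le\big[2^{3/4}(7/8)^{1/6}\big]^N<1.65^N .
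$$

From now on $z=4$. Without rings, (7) reduces the claim to $\Lambda(\Gamma)\le B^{n/2}=B^{b-2}$.

*No rings, case (b).* For $n\ge8$, (10) gives $\Lambda\le(19/18)^{n/2+2}<B^{n/2}$. For $n=6$, the graph $\Gamma$ is the triangular prism, and

$$
\Lambda^+=1+\frac2{3^3}+\frac3{3^4}+\frac6{3^5}+\frac4{3^6}=\frac{832}{729}<\Big(\frac{19}{18}\Big)^3<B^3 . \tag{12}
$$

For $n=4$, the polyhedron is the octahedron, and $\Lambda\le1+\frac4{27}+\frac3{81}=B^2$. Equality requires all loops to be positive. This happens exactly when the four faces outside the decomposition are unfrustrated. For such signs, (7) counts $24$ states with one violated bond on each frustrated face, and these are the ground states.

*No rings, case (a).* The octahedron has $W=18<c^6$, so we may assume that the 3-cycles of $\Gamma$ are disjoint. Let $t$ be their number.

On each 3-cycle, combine the terms of $\Lambda$ that use complementary sets of its edges. A term using no edge acquires the factor $26/27$, and a term using one edge acquires $2/3$. Consequently

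$$
|\Lambda|\le(26/27)^t\Lambda^+, \tag{13}
$$

where $\Lambda^+$ includes only *admissible* cycles, meaning those that do not contain all three nodes of a 3-cycle. An admissible cycle of length at most five is chordless. By (G2), each angle lies on at most one.

A cycle through $u$–$v$–$w$ continues from $u$ to a node $u'$ and from $w$ to a node $w'$. There are at most four pairs $(u',w')$. The weight of the cycle is $3^{-4}$ times that of its path from $u'$ to $w'$. We apply (11) to these paths.

- If the angle lies on an admissible 4-cycle, the pair $u'=w'$ contributes $1$. The two other pairs involving that node contribute at most $\frac16$ each, since it has only one further edge. The last pair contributes at most $\frac13$.
- Otherwise, one pair contributes at most $\frac12$ and the others at most $\frac13$ each.

In both cases,

$$
\theta\le5/243 . \tag{14}
$$

If $t\ge1$, it follows that $243\ln\Lambda\le5b-9<5.6(b-2)$, as required.

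Now let $t=0$. If all faces of $\Gamma$ are quadrilaterals, then $\Gamma$ is the cube and

$$
\Lambda=1+\frac6{3^4}+\frac{16}{3^6}+\frac9{3^8}=\frac{800}{729}.
$$

This is the cuboctahedron, with $W=450$.

Otherwise Euler's formula gives $b\ge7$. At least two faces are not quadrilaterals, because a face surrounded by quadrilaterals forces $\Gamma$ to be a prism. Every 4-cycle is a face and enters at most one factor of (10). Hence at least two of the $b$ factors contain no 4-cycle.

For these factors, (14) improves to $\theta\le3.5/243$. To see this, stop each path from $u'$ at its first visit to a neighbour of $w$. For each $u'$, no stopped path extends another, so $\sum2^{-\text{length}}\le1$. Over both choices of $u'$, at most one path has length one. The total weight is therefore at most $\frac13+\frac32\cdot\frac49=1$. The neighbours of $w$ are nonadjacent, so continuing from one to the other multiplies the weight by at most $1+\frac16$. Thus $\theta\le\frac76\cdot3^{-4}$.

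The last three factors of (10) arise at cycle ranks $3,2,1$. They contain at most $4,2,1$ cycles, at most one of which is shorter than six. For them, $243\,\theta$ is at most $4,\frac{10}3,3$, and each of these bounds falls by $2$ if there is no 4-cycle. Combining the savings gives

$$
243\ln\Lambda\le5b-3-\tfrac{14}3<5.6(b-2).
$$

*The norm of a ring.* Put $\omega=10^{1/5}$. Consider a ring of length $\ell$ that is not a frustrated 4-cycle. If $j$ of its spins have weight zero and the others have weight at most one, then

$$
\|f_C\|^2\le\omega^\ell(\omega/2)^j . \tag{15}
$$

It suffices to take the other weights equal to one. Then $\|f_C\|^2=2^{-j}P$, where $P$ counts ordered pairs of allowed states that agree on the other $\ell-j$ spins. We must show that $P\le\omega^{\ell+j}$.

An unfrustrated ring has $P=2$ for $j<\ell$ and $P=4$ for $j=\ell$, which suffices.

A frustrated ring with $\ell\ge5$ has $2\ell\le\omega^\ell$ allowed states, which settles $j=\ell$. For $j<\ell$, the agreeing spins divide the ring into arcs, and the violated bonds of the two states lie in the same arc. Hence

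$$
P=2\sum(\text{arc length})^2\le2[\ell+j(j+1)] .
$$

For $j=\ell-1$ this is $2\ell^2\le\omega^{2\ell-1}$. For $\ell=5$ and $j=0,1,2,3$ it is $10,14,22,34$, each at most $\omega^{5+j}$. Increasing $\ell$ by one multiplies the bound by at most $6/5<\omega$. This proves (15).

Since the lengths of all cycles add up to $2N$, we now compare each factor of (8) with $c$ raised to the total length of its cycles.

*Rings present, case (a).* Drop every triangle with at least two spins on rings, and take the components of the remaining triangles as blocks. Give weight zero to spins of dropped triangles and weight one to all others.

No 4-cycle is frustrated. By (15), a ring contributes at most $c^\ell A^{-(\ell-j)}A_0^{-j}$, where

$$
A=c/\omega>1.049>e^{1/27},\qquad A_0=2c/\omega^2>1.324 .
$$

A dropped triangle contributes $8<c^3A_0^2$.

Consider a block with $n$ nodes and $m$ legs on rings. It has at least two legs in total, by connectivity, so its cycle rank is at most $n/2$. Equations (10) and (14) give $\Lambda^+(K)^2\le e^{5n/243}$.

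In its double, each node meets at most one rung of nonzero weight, and (13) still applies. A cycle through a rung has length at least four and uses at least two rungs. By (11), all such cycles together weigh at most $\frac m2\cdot\frac13\cdot\frac29=\frac m{27}$. Therefore

$$
\Phi_K\le e^{5n/243+m/27}<B^nA^m,\qquad \|g_K\|^2<c^{3n}A^m .
$$

The rings cancel all positive powers of $A$ and $A_0$ in (8), and spins shared by two rings leave additional factors below one. Thus $W<c^N$.

*Rings present, case (b).* Drop only the isolated nodes of $\Gamma$, and take its other components as blocks. Give each ring spin a weight $r$ and an auxiliary factor $p$:

| Spin shared with | Weight $r$ in the ring | $p$ |
|---|---|---|
| a dropped triangle | $0$ | $2/c$ |
| a block of two triangles | $9/10$ | $1.034$ |
| a larger block or another ring | $1$ | $1.0098$ |

We claim that every ring satisfies

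$$
\|f_C\|^2\prod_{i\in C}p_i<c^\ell. \tag{16}
$$

This follows from (15), except for a frustrated 4-cycle. For that ring, $f_C=\frac12-\frac14\sum\varepsilon_{ij}\sigma_i\sigma_j$. If $\bar r$ is the mean of its weights, then

$$
\|f_C\|^2=4+(r_1+r_3)(r_2+r_4)\le4(1+\bar r^2)\le4\prod_i(1+r_i^2)^{1/4},
$$

because $\ln(1+r^2)$ is convex on $[0,1]$. Every row of the table satisfies $4(1+r^2)p^4<8.32<c^4$, which proves (16).

It remains to bound each dropped triangle and each block by $c^{3n}\prod_{\text{legs}}p_i$. A dropped triangle meets this bound exactly. A block of two triangles has leg weights $r=10/9$, and

$$
\Phi_K=1+\tfrac{22}{81}r^2+\tfrac1{81}r^4<1.3542<B^2(1.034)^4 .
$$

Now take a larger block, with $L$ nodes of degree one and $n'\ge1$ other nodes. Clearly $L\le3n'$. Summing out a node with two legs of weights $r_1,r_2$ extracts the factor $1+r_1r_2/9$ from $\Phi_K$. It leaves a leg of weight $(r_1+r_2)/(9+r_1r_2)\le\frac15$ on the neighbouring node.

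Removing the $L$ nodes of degree one extracts $(10/9)^L$. Each remaining node has at most one leg of weight above $\frac15$, so each further removal extracts at most $46/45$. The process ends in one of two ways:

- A single node with three legs remains. Its factor is $1+(r_1r_2+r_1r_3+r_2r_3)/9\le1+\frac{11}{225}<\frac{19}{18}$.
- There remain $k\ge3$ nodes, each with at most one leg. Their double is a connected simple cubic graph. By (10), its loop sum is at most $(19/18)^{k+2}$. For $k=3$ it is a prism, and (12) lowers the exponent to $3$.

Thus $\Phi_K\le(10/9)^L(19/18)^{n'+2}$, and the additional $2$ in the exponent is needed only if $n'\ge4$. The block has at least $2L$ legs, and $10/9<1.001\,B\,(1.0098)^2$. The inequalities

$$
\frac{18B}{19\,(1.001)^3}>1.028,\qquad 1.028^4>(19/18)^2
$$

now give $\Phi_K\le B^n\prod_{\text{legs}}p_i$. Equations (8), (9) and (16) yield $W<c^N$. This completes the proof. ∎

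*Magnetocaloric consequences.* Equations (2) and (3) give the following values. By the theorem, the last two rows are the optima of their respective classes.

| Cluster | $W$ | $\max(-\Delta S_{iso})$ as $T\to0$ (J K⁻¹mol⁻¹) | $k_BT_{th}/h$ as $h\to\infty$ |
|---|---|---|---|
| antiferromagnetic dodecahedron [1] | 250 | 2.30 | 0.81 |
| antiferromagnetic octahedron [1] | 18 | 4.01 | 1.36 |
| antiferromagnetic cuboctahedron | 450 | **4.23** | **1.48** |
| mixed-bond octahedron | 24 | **4.40** | **1.60** |

The gain can be much larger at finite temperature. Label the opposite vertices of the octahedron $(1,5)$, $(2,4)$, $(3,6)$. Make the bonds $12,23,34,45$ antiferromagnetic and the other eight ferromagnetic. The frustrated faces are then $126$, $134$, $235$ and $456$, so this cluster is optimal. The polarized state is one of its ground states, and hence (2) is an equality for every $h>0$.

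Put $\beta=1/k_BT$ and $y=e^{-4\beta J}$. Sorting the 64 states by their total spin $M$ gives the partition function

$$
\begin{aligned}
yZ={}&2\cosh6\beta h+2(3+2y+y^2)\cosh4\beta h\\
&+2(5+4y+6y^2)\cosh2\beta h+6+4y+10y^2 .
\end{aligned}\tag{17}
$$

On the three successive exchange levels, the fractions of states with $|M|\ge2,4,6$ are $(\frac34,\frac13,\frac1{12})$, $(\frac34,\frac14,0)$ and $(\frac7{12},\frac1{12},0)$. The level average of $\cosh\beta hM$ therefore does not increase with energy, so the field cannot raise the mean exchange energy $E$. Let $D>0$ be the relative entropy of the Gibbs state at field $h>0$ with respect to the zero-field state. Then

$$
\Delta S_{iso}=\tfrac R6\big[\beta\big(E(h)-E(0)\big)-D\big]<0 .
$$

An inverse magnetocaloric effect is thus excluded at every temperature and field.

Moreover, a state with $k$ reversed spins has excitation energy $\delta\ge2kh$. The dimensionless entropy of the cluster is at most the sum of $(1+\beta\delta)e^{-\beta\delta}$ over the excited states, and this summand decreases with $\delta$. Since $S(T,0)\ge\frac R6\ln24$, we obtain

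$$
-\Delta S_{iso}\ge\frac R6\Big[\ln24-\sum_{k=1}^6\binom6k(1+2k\beta h)e^{-2k\beta h}\Big]. \tag{18}
$$

For $h\ge2.5\,k_BT$ the sum is below $0.26<\ln\frac43$. The entropy change then exceeds the value $\frac R6\ln18\approx4.01\ \mathrm{J\,K^{-1}mol^{-1}}$ of [1], whatever the size of $J$. At $h=5J$ and $k_BT=1.5J$, (18) gives more than $4.3\ \mathrm{J\,K^{-1}mol^{-1}}$, compared with about $1.6\ \mathrm{J\,K^{-1}mol^{-1}}$ for the antiferromagnetic octahedron [1].

## Conclusions

Among all Ising polyhedra with a uniform coordination number, the cuboctahedron is the unique optimal antiferromagnet. When both signs of the coupling are allowed, the optimum is the octahedron with alternate faces frustrated. Optimality refers to the low-temperature isothermal entropy change and to the strong-field threshold temperature. With four antiferromagnetic and eight ferromagnetic bonds, the optimal octahedron also has zero saturation field and no inverse magnetocaloric effect. The proof does not cover polyhedra with unequal coordination numbers, and we leave open whether the same bounds hold for them.
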